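\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title[Sali\'e's problem on Dedekind sums]{Sali\'e's problem on Dedekind sums and traces with a given Rademacher invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\pmod}[1]{\,\left(\text{mod }#1\right)}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}

\begin{document}

\begin{abstract}
If $s(h,k)$ is the classical Dedekind sum, then $6k\,s(h,k)$ is an integer congruent to $0$, $\pm1$ or $\pm3$ modulo $9$. Which integers in these classes occur is a question going back to Sali\'e in 1959, and infinitely many of them do not. We prove that all but $O(X^{1-\delta})$ of those up to $X$ do occur, so that the values have density $5/9$. More generally, for almost all $n$ the matrices of trace $n$ in $\SL_2(\Z)$ have every Rademacher invariant of size at most $n^{\delta}$ that congruences permit.
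\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $h$ and $k\ge1$ be coprime integers. Put $((x))=x-\lfloor x\rfloor-1/2$ for $x\notin\Z$, and $((x))=0$ for $x\in\Z$. The Dedekind sum is
\[
s(h,k)=\sum_{j \pmod k}\Big(\!\Big(\frac jk\Big)\!\Big)\Big(\!\Big(\frac{hj}{k}\Big)\!\Big).
\]
Its denominator divides $6k$, and so there are two basic questions about its values. Which rational numbers have the form $s(h,k)$, and which integers have the form $6k\,s(h,k)$? Girstmair \cite{Girstmair} conjectured an answer to the first question, which was raised by Rademacher and Grosswald \cite[p.~28]{RG}, and L\"ageler \cite{Lageler} has recently proved this conjecture. That work does not control the modulus $k$ at which a given value is taken, and it leaves the second question open.

The second question goes back to Sali\'e \cite{Salie}, who showed that
\begin{equation}\label{eq:salie}
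6k\,s(h,k)\equiv 0,\ \pm1,\ \text{or}\ \pm3 \pmod 9 .
\end{equation}
Since $s(-h,k)=-s(h,k)$, it is enough to consider positive values. Call a positive integer \emph{exceptional} if it lies in one of these five classes but is not of the form $6k\,s(h,k)$, and let $E(X)$ count the exceptional integers up to $X$. Exceptional integers exist, $17$ being one, and they have been studied by Asai \cite{Asai}, Nagasaka \cite{Nagasaka} and Saito \cite{Saito}. We show that they are rare.

\begin{theorem}\label{thm1}
(1) There is an absolute constant $\delta>0$ such that
\[
E(X)\ll X^{1-\delta}.
\]
In particular, the integers of the form $6k\,s(h,k)$ have natural density $5/9$.

(2) If the positive integer $u$ has no prime factor congruent to $\pm3\pmod 8$, then $u^2+1$ is not of the form $6k\,s(h,k)$. Consequently $E(X)\gg\sqrt X/\log X$ for large $X$.
\end{theorem}

Part 1 is the new result; we know of no earlier proof that $E(X)=o(X)$, or even that the values have positive density. We claim no novelty for part 2, as obstructions of this kind belong to the work on exceptional values just cited. We include its short proof because it shows that a bound with a power of $X$ is the right shape, and that $\delta$ cannot exceed $1/2$. Our $\delta$ is much smaller than this, and we do not determine the exceptional integers individually. It seems likely that $E(X)=X^{1/2+o(1)}$, but this remains open.

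Theorem \ref{thm1} is a case of a result on conjugacy classes in $\Gamma=\SL_2(\Z)$. If $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ has trace at least $3$, then $c\ne0$, and the Rademacher invariant of $\gamma$ is the integer
\begin{equation}\label{eq:Psi}
\Psi(\gamma)=\frac{a+d}{c}-12\operatorname{sgn}(c)\,s(d,|c|)-3\operatorname{sgn}(c).
\end{equation}
It depends only on the conjugacy class of $\gamma$. Ghys \cite{Ghys} identified it, for primitive $\gamma$, with the linking number of the corresponding modular knot and the trefoil. We shall see in Lemma \ref{lem:dictionary} that Sali\'e's problem asks for the traces of the matrices with $\Psi=-3$.

Put $\sR=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\sL=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, and let $\Gamma'$ be the commutator subgroup of $\Gamma$. A matrix with $\Psi=m$ lies in the coset $\sR^m\Gamma'$. We therefore call a pair of integers $(n,m)$ \emph{admissible} if, for every $q\ge1$, some element of $\sR^m\Gamma'$ has trace congruent to $n\pmod q$. This condition involves only the primes $2$ and $3$.

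\begin{theorem}\label{thm2}
There is an absolute constant $\delta>0$ such that all but $O(X^{1-\delta})$ of the integers $3\le n\le X$ have the following property. For every integer $m$ with $|m|\le X^{\delta}$ and $(n,m)$ admissible, there is a matrix $\gamma\in\SL_2(\Z)$ with $\tr\gamma=n$ and $\Psi(\gamma)=m$.
\end{theorem}

Only $O(\sqrt X)$ integers up to $X$ are traces of proper powers. Thus the modular knots with a given linking number realize almost every length allowed by congruences.

The proof uses the circle method with a family of shifted binary quadratic forms. Such forms were introduced by Sarnak \cite{Sarnak} for Apollonian packings, and our analysis follows the plan of the density one theorem of Bourgain and Kontorovich \cite{BK}: expansion on the major arcs, and Kloosterman sums on the minor arcs. Kontorovich and Zhang \cite{KZ} applied this plan to the traces of certain thin groups, obtaining their forms from two varying powers of a parabolic element. That construction does not suit our problem, because the matrices with $\Psi=m$ do not form a group, and varying those powers changes $\Psi$. (Ogrodnik \cite{Ogrodnik} has studied a trace problem with a similar constraint, for the commutator subgroup of $\Gamma(2)$.) We keep the power of the parabolic fixed and move its fixed point instead. Multiplying a matrix $B$ by a conjugate of $\sR$ adds a value of a quadratic form to the trace, and when this value is positive it adds exactly $1$ to $\Psi$. We then choose $B$ at random, with $\Psi(B)=m-1$.

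\subsection*{Organization} Section \ref{sec:first} contains the algebraic preliminaries and a mixing lemma. In Section \ref{sec:form} we construct the random matrix $B$ and set up the circle method. Sections \ref{sec:minor} and \ref{sec:singular} treat the minor arcs and the singular series, and Section \ref{sec:major} completes the proof of Theorem \ref{thm2}. We prove Theorem \ref{thm1} in Section \ref{sec:salie}.

\section{First steps}\label{sec:first}

By a \emph{word} we mean a product of the letters $\sL$ and $\sR$. Every matrix in $\Gamma$ with non-negative entries is a word in exactly one way. We use the following classical facts (see \cite[Chapter 4]{RG} and \cite{Ghys}). Every matrix of trace at least $3$ is conjugate in $\Gamma$ to a word containing both letters, and this word is unique up to cyclic permutation. The value of $\Psi$ on the conjugacy class is the number of $\sR$'s in the word minus the number of $\sL$'s.

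There is a homomorphism $\kappa:\Gamma\to\Z/12\Z$ with $\kappa(\sR)=1$ and $\kappa(\sL)=-1$. Its kernel is $\Gamma'$, which is generated by $\sR\sL$ and $\sL\sR$ and contains the principal congruence subgroup of level $12$ (see \cite[Chapter 1]{Rankin}). The reductions of $\kappa$ modulo $4$ and modulo $3$ factor through $\SL_2(\Z/4\Z)$ and $\SL_2(\Z/3\Z)$ respectively. Hence the closure of $\sR^m\Gamma'$ in $\prod_p\SL_2(\Z_p)$ is $K=\prod_pK_p$, where $K_2$ is defined by $\kappa\equiv m\pmod4$, $K_3$ is defined by $\kappa\equiv m\pmod3$, and $K_p=\SL_2(\Z_p)$ for $p\ge5$. The pair $(n,m)$ is admissible precisely when $n\in\tr K_2$ and $n\in\tr K_3$. We give each $K_p$ the Haar measure of total mass $1$, and with $e(z)=e^{2\pi iz}$ we put
\[
\nu(r/q)=\int_K e\Big(\frac{r\tr\gamma}{q}\Big)\,d\gamma .
\]

\begin{lemma}\label{lem:dictionary}
An integer $t\ge2$ has the form $6k\,s(h,k)$ if and only if there is $\gamma\in\Gamma$ with $\tr\gamma=2t$ and $\Psi(\gamma)=-3$.
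\end{lemma}

\begin{proof}
Given $\gamma$, conjugate it to a word, so that $c>0$. Then \eqref{eq:Psi} gives $6c\,s(d,c)=t$. Conversely, suppose that $6k\,s(h,k)=t$, and choose $\gamma\in\Gamma$ with lower row $(k,h)$ and trace at least $3$. Then $(a+h)/k-12s(h,k)$ is an integer, and we can make it zero by replacing $\gamma$ with $\sR^j\gamma$ for a suitable $j\in\Z$. The new matrix has trace $2t$ and $\Psi=-3$.
\end{proof}

For $B=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ and a column vector $v=(x,y)\in\Z^2$, define
\[
Q_B(v)=cx^2+(d-a)xy-by^2,\qquad
U_v=\begin{pmatrix}1-xy&x^2\\-y^2&1+xy\end{pmatrix}\in\Gamma .
\]
The form $Q_B$ has discriminant $(\tr B)^2-4$. For every $v\in\Z^2$ and $j\in\Z$ we have
\begin{equation}\label{eq:trace}
\tr(U_vB)=\tr B+Q_B(v),\qquad U_{jv}=U_v^{j^2}.
\end{equation}
If $v$ is the first column of $P\in\Gamma$, then $U_v=P\sR P^{-1}$, and the lower left entry of $P^{-1}BP$ is $Q_B(v)$.

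\begin{lemma}\label{lem:insert}
If $\tr B\ge3$, and $v$ is primitive with $Q_B(v)>0$, then $\Psi(U_vB)=\Psi(B)+1$.
\end{lemma}

\begin{proof}
With $P$ as above, put $B_1=P^{-1}BP$, so that $U_vB$ is conjugate to $\sR B_1$. The matrices $B_1$ and $\sR B_1$ have the same lower row, and their traces differ by their common lower left entry $Q_B(v)$. The lemma follows from \eqref{eq:Psi}.
\end{proof}

Next we need a way to mix residue classes without changing $\Psi$. Let $Z_j$ be the product of $j$ independent random matrices, each uniformly distributed on $\{I,\sR\sL,\sL\sR\}$. This is a word with equally many $\sL$'s and $\sR$'s, and its entries are at most $3^j$.

\begin{lemma}\label{lem:mix}
There are absolute constants $\theta_0,\theta_1\in(0,1]$ such that the following hold for all $q\ge1$ and $j\ge0$.

(1) The distribution of $Z_j\pmod q$ is within $q^{3/2}3^{-\theta_0j}$, in the $\ell^1$ norm, of the uniform distribution on the image of $\Gamma'$ in $\SL_2(\Z/q\Z)$.

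(2) Uniformly for $A\in\Gamma$ and $r\in\Z$,
\[
\Prob\big(\tr(AZ_j)\equiv r\pmod q\big)\ll q^{-\theta_1}+3^{-\theta_1j}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma_q$ be the image of $\Gamma'$ modulo $q$. Selberg's bound $\lambda_1\ge3/16$ for congruence subgroups \cite{Selberg} implies that the Cayley graphs of the groups $\Gamma_q$, with generators $\sR\sL$ and $\sL\sR$, form a family of expanders (see \cite[Chapter 4]{Lubotzky}). Thus if $f\in\ell^2(\Gamma_q)$ has mean zero and norm $1$, one of its translates by $\sR\sL$ and $\sL\sR$ is at distance $\gg1$ from $f$. By the parallelogram law, the average of $f$ and these two translates has norm at most $3^{-\theta_0}$ for some absolute $\theta_0>0$. Part 1 follows by iteration and Cauchy--Schwarz, since $|\Gamma_q|\le q^3$.

For part 2 we lift the congruence to an equation, a device familiar from \cite{BG}. We may assume that $q>120$. Let $i\le j$ be the largest integer with $120\cdot3^{4i}<q$. Condition on the first $j-i$ factors of $Z_j$ and absorb them into $A$. To each possible value of $Z_i$ with $\tr(AZ_i)\equiv r\pmod q$, attach the vector in $\Z^5$ consisting of $1$ and its four entries. These vectors are all orthogonal modulo $q$ to one primitive vector, so the determinant of any five of them is a multiple of $q$. It is also at most $120\cdot3^{4i}$ in size, and so it vanishes. Therefore these values of $Z_i$ satisfy a linear equation, possibly inhomogeneous, with coprime integer coefficients.

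Modulo a prime $p\ge5$, such an equation has at most $2p^2$ solutions in $\Gamma_p=\SL_2(\Z/p\Z)$, because $ad-bc-1$ does not vanish identically on any affine hyperplane. By part 1 the probability in question is $\ll 1/p+p^{3/2}3^{-\theta_0i}$. Choose $p\asymp3^{\theta_0i/3}$. Since $3^i\gg\min(3^j,q^{1/4})$, part 2 follows with $\theta_1=\theta_0/12$.
\end{proof}

\section{A random quadratic form}\label{sec:form}

Let $\eta>0$ be a sufficiently small absolute constant, let $N$ be large, and put
\[
H=N^{\eta},\qquad Y=N^{\eta^2},\qquad F=N^{\eta^3},\qquad T=H^{21/10}.
\]
Until the end of Section \ref{sec:major}, $m$ is an integer with $|m|\le H^{1/20}$. Implied constants may depend on $\eta$ and $\epsilon$, but not on $m$. The exponents in expressions $T^{O(1)}$ do not depend on $\eta$.

The map $W\mapsto W\binom11$ is a bijection from words to pairs of coprime positive integers, and the length of $W$ is the number of steps that the subtractive Euclidean algorithm takes on this pair. Yao and Knuth \cite{YK} showed that the average number of steps, over pairs up to $H$, is $O((\log H)^2)$. So there are $\gg H^2$ words with entries at most $H$ and length $O((\log H)^2)$. By the pigeonhole principle, they include a set $\mathcal W$ with
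\[
|\mathcal W|\gg H^2(\log H)^{-4}
\]
whose elements all have the same number of $\sL$'s and the same number of $\sR$'s. Transposition reverses a word and exchanges the two letters. Hence the products $W_1W_2^{t}$ with $W_1,W_2\in\mathcal W$ are distinct words, each with equally many $\sL$'s and $\sR$'s.

Put $M=\sR^{m+1}$ if $m\ge-1$, and $M=\sL^{-m-1}$ otherwise. Let $J$ be the largest integer with $3^J\le H^{1/20}$. Our random matrix is
\[
B=\begin{pmatrix}a&b\\c&d\end{pmatrix}=\sL\,M\,W_1W_2^{t}\,Z_J\,\sL ,
\]
where $W_1$ and $W_2$ are uniform on $\mathcal W$, and $W_1$, $W_2$, $Z_J$ are independent. Write
\[
\tau=\tr B,\qquad D=\tau^2-4,\qquad g=\gcd(b,c,a-d).
\]
We use $B'$ for an independent copy of $B$, and $\tau'$, $D'$, $g'$ for the corresponding quantities.

\begin{proposition}\label{prop:B}
The random matrix $B$ has the following properties.

(1) It is a word of length $O(H^{1/20})$ containing both letters, and $\Psi(B)=m-1$. Its largest entry is $c$, and $c\ll T$. It takes each value with probability $O(N^{\epsilon}H^{-4})$.

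(2) If $U\in\Gamma$ and $\kappa(U)=1$, then for every fraction $r/q$
\[
\E\, e\Big(\frac{r\tr(UB)}{q}\Big)=\nu(r/q)+O\big(q^{3/2}H^{-\theta_0/20}\big).
\]

(3) With $\sigma=\theta_1/300$ we have $\E\big[(gg')^{1/2}(D,D')^{\sigma}\big]\ll N^{\epsilon}$.
\end{proposition}

\begin{proof}
The entry $c$ is the largest because $B$ begins and ends with $\sL$. Given $Z_J$, the matrix $B$ determines $W_1$ and $W_2$, which gives the bound on probabilities. The rest of part 1 is clear from the construction. Part 2 follows from Lemma \ref{lem:mix}(1) on conditioning on $W_1$ and $W_2$, since $\kappa(UB)=m$.

For part 3, by H\"older's inequality it suffices to show that $\E\,g^{3/4}$ and $\E\,(D,D')^{3\sigma}$ are $O(N^\epsilon)$. If $j\mid g$, then $B\equiv zI\pmod j$ for one of the $O(j^{\epsilon})$ solutions of $z^2\equiv1\pmod j$. Given $z$ and $Z_J$, this determines $W_1W_2^t\pmod j$. The diagonal entries of $W_1W_2^t$ can then be chosen in $O((H^2/j+1)^2)$ ways. They determine the product of the other two entries, which is positive, so the divisor bound gives
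\[
\Prob(j\mid g)\ll N^{\epsilon}(j^{-2}+H^{-4}).
\]
Since $g\ll T$, we get $\E\,g^{3/4}\ll N^{\epsilon}(1+T^{7/4}H^{-4})\ll N^{\epsilon}$.

If $q\mid D'$, then some divisor of $q$ of size at least $\sqrt q$ divides $\tau'-2$ or $\tau'+2$. So for $q\ll T^2$, Lemma \ref{lem:mix}(2) gives
\[
\Prob(q\mid D')\ll N^{\epsilon}\big(q^{-\theta_1/2}+H^{-\theta_1/20}\big)\ll N^{\epsilon}q^{-\theta_1/84}.
\]
Hence, for each fixed $B$, the mean of $(D,D')^{3\sigma}$ is at most $\sum_{q\mid D}q^{3\sigma}\,\Prob(q\mid D')\ll N^{\epsilon}$.
\end{proof}

The size of $B$ varies considerably, so we weight the vectors $v$ in a way that makes the archimedean density independent of $B$. Fix smooth functions $\phi,\rho\ge0$, where $\phi$ is supported on $[1/2,3]$ and equals $1$ on $[1,2]$, while $\rho$ is supported on $[-1/4,1/4]$ and is not identically zero. Since $c$ is the largest entry of $B$, we have $Q_B(1,z)\asymp c$ for $|z|\le1/4$. Put $w_B(x,y)=0$ for $x\le0$, and for $x>0$ put
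\[
w_B(x,y)=\frac1{\omega_B}\,\phi\Big(\frac{Q_B(x,y)}N\Big)\rho\Big(\frac yx\Big),
\qquad \omega_B=\frac12\int\frac{\rho(z)}{Q_B(1,z)}\,dz\asymp\frac1c .
\]
With $V=\sqrt{N/c}$, the function $w_B$ is supported where $|v|\asymp V$, and its derivatives of order $j\ge0$ are $O_j(cV^{-j})$. The substitution $y=xz$ shows that
\begin{equation}\label{eq:arch}
\int_{\mathbf R^2}w_B(v)e(\beta Q_B(v))\,dv=N\widehat\phi(N\beta),\qquad\text{where }\ \widehat\phi(\beta)=\int\phi(z)e(\beta z)\,dz .
\end{equation}

To detect primitive vectors, let $\mathcal L$ be the set of products $\ell_1\ell_2$ with $\ell_1\mid6$, $(\ell_2,6)=1$ and $\ell_2\le F$. Define
\[
\lambda(v)=\sum_{\substack{\ell\in\mathcal L\\ \ell\mid v}}\mu(\ell),\qquad
\mathcal R(n)=\E\sum_{\substack{v\in\Z^2\\ \tau+Q_B(v)=n}}\lambda(v)w_B(v).
\]
Say that $n$ is \emph{missed} if no matrix in $\Gamma$ has trace $n$ and $\Psi=m$. By Lemma \ref{lem:insert}, no primitive $v$ contributes to $\mathcal R(n)$ when $n$ is missed. If $v$ is not primitive, then $|\lambda(v)|$ is at most the number of $\ell>F$ that divide $v$. Therefore
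\begin{equation}\label{eq:missed}
\sum_{n\text{ missed}}|\mathcal R(n)|\ll\E\sum_{\ell>F}c\,\frac{V^2}{\ell^2}\ll\frac NF .
\end{equation}

The generating function of $\mathcal R(n)$ is
\[
S(\alpha)=\sum_n\mathcal R(n)e(n\alpha)=\sum_{\ell\in\mathcal L}\mu(\ell)\,\E\big[e(\alpha\tau)\Theta_{B,\ell}(\alpha)\big],
\]
where $\Theta_{B,\ell}(\alpha)=\sum_{v}w_B(\ell v)e(\alpha\ell^2Q_B(v))$. For $u\in\Z^2$ put
\begin{align*}
\mathcal G_B(r,u;q)&=\sum_{v\pmod q}e\Big(\frac{r\ell^2Q_B(v)+u\cdot v}{q}\Big),\\
I_B(\beta,u;q)&=\int_{\mathbf R^2}w_B(\ell v)\,e\Big(\beta\ell^2Q_B(v)-\frac{u\cdot v}q\Big)\,dv .
\end{align*}

\begin{lemma}\label{lem:poisson}
Let $\ell\in\mathcal L$, $q\le\sqrt N$ and $|\beta|\le1/(q\sqrt N)$. Then
\[
\Theta_{B,\ell}\Big(\frac rq+\beta\Big)=\frac1{q^2}\sum_{|u|\le T}\mathcal G_B(r,u;q)I_B(\beta,u;q)+O(N^{-10}).
\]
If $q(1+N|\beta|)\le N^{1/4}$, then the terms with $u\ne0$ may be omitted. Moreover
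\[
I_B(\beta,0;q)=\frac{N}{\ell^2}\widehat\phi(N\beta),\qquad I_B(\beta,u;q)\ll\frac{TN}{1+N|\beta|}.
\]
\end{lemma}

\begin{proof}
Poisson summation gives the formula with a sum over all $u$ and no error term. Since $\ell\ll T^{1/4}$ and $V\gg\sqrt{N/T}$, repeated integration by parts shows that for $u\neq 0$ and any $j\ge0$
\[
I_B(\beta,u;q)\ll_j N\Big(\frac{\ell q(1+N|\beta|)}{V|u|}\Big)^j\ll_j N\Big(\frac{T^{3/4}q(1+N|\beta|)}{\sqrt N\,|u|}\Big)^j .
\]
This justifies both truncations. The value at $u=0$ is given by \eqref{eq:arch}. The last bound is trivial when $N|\beta|\le1$. Otherwise, note that the Fourier transform of $e(\beta Q_B(v))$ has constant modulus $(|\beta|\sqrt D)^{-1}$, and that the Fourier transform of $w_B$ has $L^1$ norm $O(c)$. Hence $I_B\ll c/|\beta|$.
\end{proof}

Let the major arcs $\mathfrak M\subset\mathbf R/\Z$ consist of the points $r/q+\beta$ with $(r,q)=1$, $q\le Y$ and $|\beta|\le Y/N$. Let $\mathfrak m$ be the complement of $\mathfrak M$.

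\section{The minor arcs}\label{sec:minor}

\begin{proposition}\label{prop:minor}
We have $\int_{\mathfrak m}|S(\alpha)|^2\,d\alpha\ll N^{1+\epsilon}/F$.
\end{proposition}

When the square is expanded, the pairs $B$, $B'$ with equal traces must be treated separately. For integers $t$ and $h$ put
\[
\mathcal R_t(h)=\E\Big[\mathbf 1_{\tau=t}\sum_{Q_B(v)=h}w_B(v)\Big].
\]

\begin{lemma}\label{lem:diag}
We have $\sum_t\sum_h\mathcal R_t(h)^2\ll N^{1+\epsilon}H^{-3/5}$.
\end{lemma}

\begin{proof}
We may assume that $3\le t\ll T$ and $h\asymp N$. Let $f(n)^2$ denote the largest square dividing $n$. Suppose that $\tr B=t$ and $Q_B(v)=h$, and let $h_0=h/j^2$, where $j$ is the greatest common divisor of the entries of $v$. Then $B$ is conjugate to a matrix with lower left entry $h_0$. After a further conjugation by a power of $\sR$, the upper left entry $a_0$ satisfies $0\le a_0<h_0$. This matrix is determined by $h_0$ and $a_0$, and
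\[
(2a_0-t)^2\equiv t^2-4\pmod{4h_0}.
\]
The congruence has $O(N^{\epsilon}f(t^2-4))$ solutions, and there are $O(N^\epsilon)$ choices for $h_0$. Each conjugacy class contains $O(H^{1/20})$ possible values of $B$, because these are cyclic permutations of one another. For a given $B$, the equation $Q_B(v)=h$ has $O(N^{\epsilon})$ solutions with $|v|\ll\sqrt N$, by the usual divisor bound for binary forms of non-square discriminant. Since $w_B\ll T$, Proposition \ref{prop:B}(1) now gives
\[
\mathcal R_t(h)\ll N^{\epsilon}\,TH^{-4+1/20}f(t^2-4).
\]

There are $O(N^{\epsilon}T)$ words of trace $t$, since $a$ determines $bc>0$. Hence
\[
\sum_h\mathcal R_t(h)\ll N\,\Prob(\tau=t)\ll N^{1+\epsilon}TH^{-4}.
\]
Finally $f(t^2-4)\le2f(t-2)f(t+2)$ and $\sum_{n\le z}f(n)^2\le z^{3/2}$, so that $\sum_{t\ll T}f(t^2-4)\ll T^{3/2}$. The sum in the lemma is therefore $O(N^{1+\epsilon}T^{7/2}H^{-8+1/20})$, as claimed.
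\end{proof}

For the other pairs we need to estimate
\[
\mathcal K(q;u,u')=\sum_{\substack{r\pmod q\\(r,q)=1}}e\Big(\frac{r(\tau-\tau')}q\Big)\mathcal G_B(r,u;q)\overline{\mathcal G_{B'}(r,u';q)} .
\]

\begin{lemma}\label{lem:K}
Let $\ell\in\mathcal L$ and $\tau\ne\tau'$. Write $q=q_1q_2$, where $q_1$ is composed of primes dividing $2\ell DD'$ and $(q_2,2\ell DD')=1$. Then
\begin{equation}\label{eq:K1}
q^{-4}\mathcal K(q;u,u')\ll T^{O(1)}q_1^{-1}q_2^{-3/2+\epsilon},
\end{equation}
and
\begin{equation}\label{eq:K2}
q^{-4}\mathcal K(q;0,0)\ll\ell^4(gg')^{1/2}\Big(\frac{(D,D')}{q_1}\Big)^{\sigma}\frac{(q_2,\tau-\tau')}{q_2^2}.
\end{equation}
\end{lemma}

\begin{proof}
By the Chinese remainder theorem $\mathcal K=\mathcal K_1\mathcal K_2$, where $\mathcal K_i$ is a sum of the same shape modulo $q_i$, with the coefficients multiplied by units.

Modulo $q_2$ we complete the square. The first Gauss sum becomes $q_2\big(\frac D{q_2}\big)e(A\overline r/q_2)$, where $A$ is independent of $r$ and vanishes when $u=0$, and the second is similar. So $\mathcal K_2$ is $\pm q_2^2$ times a Kloosterman sum, and Weil's bound \cite[Corollary 11.12]{IK} gives
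\[
\mathcal K_2\ll q_2^{5/2+\epsilon}(q_2,\tau-\tau')^{1/2}.
\]
When $u=u'=0$ the Kloosterman sum is a Ramanujan sum, and $|\mathcal K_2|\le q_2^2\,(q_2,\tau-\tau')$.

Modulo $q_1$ we ignore cancellation in $r$. Let $\mathcal H$ be the Hessian matrix of $Q_B$. Its first elementary divisor divides $2g$, and its second divides $D$. Expanding the square, we see that the first Gauss sum has squared modulus at most
\[
q_1^2\,\#\{v\pmod{q_1}:\ \ell^2\mathcal Hv\equiv0\}\le 2q_1^2\,\ell^4g\,(q_1,D).
\]
Thus $|\mathcal K_1|\le2q_1^3\ell^4(gg')^{1/2}(q_1,D)^{1/2}(q_1,D')^{1/2}$, and \eqref{eq:K1} follows. Also
\[
(q_1,D)(q_1,D')\le q_1\min\big(q_1,(D,D')\big)\le q_1^2\Big(\frac{(D,D')}{q_1}\Big)^{2\sigma},
\]
which gives \eqref{eq:K2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:minor}]
Fix $\ell\in\mathcal L$, and put $S_\ell(\alpha)=\E[e(\alpha\tau)\Theta_{B,\ell}(\alpha)]$. For $q\le\sqrt N$ let $\mathcal I_q$ be the interval $|\beta|\le1/(q\sqrt N)$, with the part $|\beta|\le Y/N$ removed if $q\le Y$. By Dirichlet's theorem the arcs $r/q+\mathcal I_q$ with $(r,q)=1$ cover $\mathfrak m$, and so
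\begin{equation}\label{eq:cover}
\int_{\mathfrak m}|S_\ell(\alpha)|^2\,d\alpha\le\sum_{q\le\sqrt N}\int_{\mathcal I_q}\ \sum_{\substack{r\pmod q\\(r,q)=1}}\Big|S_\ell\Big(\frac rq+\beta\Big)\Big|^2\,d\beta .
\end{equation}
Write $|S_\ell|^2$ as an expectation over $B$ and $B'$. The pairs with $\tau=\tau'$ give $\sum_t|\E[\mathbf 1_{\tau=t}\Theta_{B,\ell}]|^2$, which is non-negative. Each point of $\mathbf R/\Z$ lies in $O(1)$ of our arcs. So by Parseval and Lemma \ref{lem:diag}, these pairs contribute $O(N^{1+\epsilon}H^{-3/5})$ to \eqref{eq:cover}.

Now fix $B$ and $B'$ with $\tau\ne\tau'$, and insert Lemma \ref{lem:poisson}. The sum over $r$ produces $\mathcal K(q;u,u')$. Below we use that $\sum q_1^{-z}\ll_z N^{\epsilon}$ for any fixed $z>0$, the sum being over the integers composed of primes dividing $2\ell DD'$.

Consider first the range $q(1+N|\beta|)>N^{1/4}$. The integral of $(1+N|\beta|)^{-2}$ over this range is
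\[
\ll N^{-1}\min(1,qN^{-1/4})\le N^{-13/12}q^{1/3}.
\]
There are $O(T^4)$ pairs $u$, $u'$, so by \eqref{eq:K1} this range contributes
\[
\ll T^{O(1)}N^{11/12}\sum_{q_1,q_2}q_1^{-2/3}q_2^{-7/6+\epsilon}\ll T^{O(1)}N^{11/12+\epsilon}.
\]

In the remaining range only $u=u'=0$ occurs, and both integrals $I_B$, $I_{B'}$ equal $\ell^{-2}N\widehat\phi(N\beta)$. The terms with $q\le Y$ have $N|\beta|>Y$, and they are negligible by the rapid decay of $\widehat\phi$. For $q>Y$ we use \eqref{eq:K2} and insert the factor $(q/Y)^{\sigma/2}\ge1$. These terms contribute
\[
\ll \frac{N(gg')^{1/2}(D,D')^{\sigma}}{Y^{\sigma/2}}\sum_{q_1}q_1^{-\sigma/2}\sum_{q_2}\frac{(q_2,\tau-\tau')}{q_2^{2-\sigma/2}}
\ll \frac{N^{1+\epsilon}(gg')^{1/2}(D,D')^{\sigma}}{Y^{\sigma/2}} .
\]

Taking expectations and using Proposition \ref{prop:B}(3), we conclude that
\[
\int_{\mathfrak m}|S_\ell(\alpha)|^2\,d\alpha\ll N^{1+\epsilon}\big(H^{-3/5}+T^{O(1)}N^{-1/12}+Y^{-\sigma/2}\big)\ll N^{1+\epsilon}F^{-3},
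\]
provided that $\eta$ is small enough. Since $|\mathcal L|\le4F$, the proposition follows.
\end{proof}

\section{The singular series}\label{sec:singular}

Define
\[
A_n(q)=\sum_{\substack{r\pmod q\\(r,q)=1}}\nu(r/q)e(-rn/q),\qquad\mathfrak S(n)=\sum_{q\le Y}A_n(q).
\]
Since $K$ is a product, $A_n(q)$ is multiplicative in $q$. By orthogonality,
\begin{equation}\label{eq:density}
\sum_{i=0}^{j}A_n(p^i)=p^j\operatorname{meas}\{\gamma\in K_p:\ \tr\gamma\equiv n\pmod{p^j}\}.
\end{equation}
Let $\mathfrak s_p(n)$ be the limit of this quantity as $j\to\infty$, which exists by part 1 of the next lemma. For $n\ge3$, let $\chi=\chi_n$ be the primitive quadratic character attached to $\mathbf Q(\sqrt{n^2-4})$.

\begin{lemma}\label{lem:local}
Let $n\ge3$, and suppose that $(n,m)$ is admissible.

(1) For all primes $p$ and all $j\ge1$ we have $A_n(p^j)\ll p^{-j/2}$.

(2) If $p\nmid6(n^2-4)$, then $1+A_n(p)=(1-\chi(p)/p)^{-1}$, and $A_n(p^j)=0$ for $j\ge2$.

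(3) If $p\ge5$ divides $n^2-4$, then $\mathfrak s_p(n)\ge1$. If $p=2$ or $3$, then $\mathfrak s_p(n)\gg1$.
\end{lemma}

\begin{proof}
For part 1 we show that $\nu(r/q)\ll q^{-3/2}$ when $q=p^j$ and $p\nmid r$. Suppose that $p\ge5$. Detecting the condition $ad-bc\equiv1$ with additive characters, we find
\[
\sum_{\gamma\in\SL_2(\Z/q\Z)}e\Big(\frac{r\tr\gamma}q\Big)=q\sum_{\substack{z\pmod q\\(z,q)=1}}e\Big(\frac{z+r^2\overline z}{q}\Big),
\]
and the Kloosterman sum is at most $2\sqrt q$ in size. Now let $p=2$ or $3$. We may assume that $j\ge3$, and we put $i=\lceil j/2\rceil$. The set $K_p$ is a union of cosets of the principal congruence subgroup of level $p^i$. Modulo $p^j$ such a coset consists of the matrices $\gamma(I+p^iP)$, where $P$ runs over the matrices of trace zero modulo $p^{j-i}$. The average of $e(r\tr(\cdot)/q)$ over the coset vanishes unless $\gamma$ is scalar modulo $p^{j-i}$, and such $\gamma$ have measure $O(p^{-3(j-i)})=O(q^{-3/2})$.

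For $p\ge5$, the number of elements of $\SL_2(\Z/p\Z)$ with trace $n$ is $p^2+\big(\frac{n^2-4}p\big)p$. Exactly one of them is scalar if $p\mid n^2-4$, and none is scalar otherwise. The trace has non-zero differential at every non-scalar matrix. By Hensel's lemma, each non-scalar solution therefore contributes exactly $1/(p^2-1)$ to \eqref{eq:density} for every $j\ge1$. This proves part 2 and the first claim of part 3.

Finally let $p=2$ or $3$, and let $n_0=\tr\gamma$ with $\gamma\in K_p$. We may assume that $\gamma\ne\pm I$, since otherwise we can replace $\gamma$ by $\gamma\sR^{12}$. Then the trace is a submersion of $p$-adic manifolds near $\gamma$, and so $\mathfrak s_p$ is bounded below by a positive constant near $n_0$. The set $\tr K_p$ is compact, and it depends only on $m\pmod{12}$, so the lower bound is uniform.
\end{proof}

\begin{proposition}\label{prop:singular}
For all but $O(\sqrt N)$ of the integers $N\le n\le2N$ with $(n,m)$ admissible, we have $\mathfrak S(n)\gg N^{-\epsilon}$.
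\end{proposition}

\begin{proof}
Define a multiplicative function $b_n$ by $A_n(q)=\sum_{jl=q}b_n(j)\chi(l)/l$. If $p\nmid6(n^2-4)$, then Lemma \ref{lem:local} shows that $b_n(p)=-b_n(p^2)=O(p^{-2})$, and that $b_n$ vanishes on the higher powers of $p$. At the other primes $b_n(p^j)\ll p^{-j/2}$. Hence
\begin{equation}\label{eq:b}
\sum_j|b_n(j)|j^{1/4}\ll N^{\epsilon},\qquad
\sum_jb_n(j)=\prod_{p\mid6(n^2-4)}\mathfrak s_p(n)\Big(1-\frac{\chi(p)}p\Big)\gg N^{-\epsilon}.
\end{equation}

Put $\theta=\eta^2/100$. Call a non-principal primitive character $\chi$ of conductor at most $4N^2$ \emph{good} if
\begin{equation}\label{eq:good}
\Big|\sum_{l\le z}\chi(l)\Big|\le zN^{-\theta}
\end{equation}
for every $z\le N^4$ of the form $\sqrt Y(1+N^{-\theta})^i$ with $i\ge0$ an integer. For such a $z$, let $k$ be the least integer with $z^k\ge N^4$, so that $k\le8/\eta^2+1$. The large sieve \cite[Theorem 7.13]{IK} and the divisor bound give
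\[
\sum_\chi\Big|\sum_{l\le z}\chi(l)\Big|^{2k}\ll(N^4+z^k)z^kN^{\epsilon}\ll z^{2k}N^{\epsilon}.
\]
So \eqref{eq:good} fails for $O(N^{2k\theta+\epsilon})$ characters. There are $O(N^{\theta}\log N)$ values of $z$, and thus all but $O(N^{1/3})$ characters are good. Each character equals $\chi_n$ for $O(\log N)$ values of $n\le2N$, because $(n+\sqrt{n^2-4})/2$ is a power of the fundamental unit of the corresponding field. We may therefore suppose that $\chi=\chi_n$ is good.

Then the sum in \eqref{eq:good} is $O(zN^{-\theta})$ for all $\sqrt Y\le z\le N^4$, and it is always at most $4N^2$ in size. By partial summation,
\[
\sum_{l\le z}\frac{\chi(l)}l=L(1,\chi)+O(N^{-\theta}\log N)\qquad\text{for all }z\ge\sqrt Y .
\]
We use this for $j\le\sqrt Y$, and \eqref{eq:b} for larger $j$, to obtain
\[
\mathfrak S(n)=\sum_{j\le Y}b_n(j)\sum_{l\le Y/j}\frac{\chi(l)}l=L(1,\chi)\sum_jb_n(j)+O\big(N^{\epsilon}(N^{-\theta}+Y^{-1/8})\big).
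\]
The proposition follows from \eqref{eq:b} and Siegel's bound $L(1,\chi)\gg N^{-\epsilon}$.
\end{proof}

\section{Completing the proof of Theorem \ref{thm2}: the major arcs}\label{sec:major}

Put
\[
\mathcal M(n)=\int_{\mathfrak M}S(\alpha)e(-n\alpha)\,d\alpha,\qquad
\lambda_0=\frac23\sum_{\substack{\ell\le F\\(\ell,6)=1}}\frac{\mu(\ell)}{\ell^2}>\frac12 .
\]

\begin{proposition}\label{prop:major}
For $N\le n\le2N$ we have $\mathcal M(n)=\lambda_0\mathfrak S(n)+O(1/Y)$.
\end{proposition}

\begin{proof}
Let $\alpha=r/q+\beta\in\mathfrak M$, and put $\Xi(v)=\E\,e(r\tr(U_vB)/q)$, which depends only on $v\pmod q$. Only $u=0$ matters in Lemma \ref{lem:poisson}, and $e(\beta\tau)=1+O(TY/N)$. So by \eqref{eq:trace},
\[
S(\alpha)=N\widehat\phi(N\beta)\sum_{\ell\in\mathcal L}\frac{\mu(\ell)}{\ell^2}\cdot\frac1{q^2}\sum_{v\pmod q}\Xi(\ell v)+O(TY).
\]
Write $\ell=\ell_1\ell_2$ as in the definition of $\mathcal L$. The sum over $\ell_1\mid6$ removes the vectors divisible by $2$ or $3$, and the sum over $\ell$ above becomes
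\[
\sum_{\substack{\ell_2\le F\\(\ell_2,6)=1}}\frac{\mu(\ell_2)}{\ell_2^2}\cdot\frac1{(6q)^2}\sum_{\substack{v\pmod{6q}\\2\nmid v,\ 3\nmid v}}\Xi(\ell_2v).
\]
In each term $\ell_2v=jv_0$, with $v_0$ primitive and $(j,6)=1$. Then $U_{\ell_2v}$ is conjugate to $\sR^{j^2}$, and $j^2\equiv1\pmod{12}$. So Proposition \ref{prop:B}(2) applies to every term. The condition on $v$ holds for $2/3$ of the residue classes, and we obtain
\[
S(\alpha)=\lambda_0\,\nu(r/q)N\widehat\phi(N\beta)+O\big(NY^{3/2}H^{-\theta_0/20}+TY\big).
\]
The set $\mathfrak M$ has measure $O(Y^3/N)$, so the error term contributes $O(1/Y)$ to $\mathcal M(n)$ when $\eta$ is small enough. In the main term we extend the integral over $\beta$ to the real line, with negligible error. It then equals $\phi(n/N)=1$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Consider the integers $N\le n\le2N$ that are missed although $(n,m)$ is admissible. By Propositions \ref{prop:singular} and \ref{prop:major}, all but $O(\sqrt N)$ of them satisfy
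\[
|\mathcal R(n)|+|\mathcal R(n)-\mathcal M(n)|\ge|\mathcal M(n)|\gg N^{-\epsilon}.
\]
By \eqref{eq:missed}, the first term on the left is $\gg N^{-\epsilon}$ for only $O(N^{1+\epsilon}/F)$ missed integers. By Parseval and Proposition \ref{prop:minor},
\[
\sum_n|\mathcal R(n)-\mathcal M(n)|^2=\int_{\mathfrak m}|S(\alpha)|^2\,d\alpha\ll\frac{N^{1+\epsilon}}F ,
\]
so the second term is $\gg N^{-\epsilon}$ for only $O(N^{1+3\epsilon}/F)$ integers. Thus, uniformly for $|m|\le N^{\eta/20}$, the number of $n$ under consideration is $O(N^{1-\eta^3+\epsilon})$.

Take $\delta=\eta^3/3$. Discard the integers $n\le\sqrt X$, and sum the bound just proved over dyadic $N$ between $\sqrt X$ and $X$ and over $|m|\le X^{\delta}$. The total is $O(X^{1-\delta})$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:salie}

\begin{proof}[Proof of Part 1]
By Lemma \ref{lem:dictionary} and Theorem \ref{thm2}, it suffices to check that $(2t,-3)$ is admissible whenever $t\equiv0,\pm1,\pm3\pmod9$. The matrix $\sR^x\sL^y$ has trace $2+xy$, and $\kappa(\sR^x\sL^y)=x-y$.

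For the prime $2$, take $(x,y)=\pm(1,2t-2)$. The trace is $2t$, and $x-y=\pm(3-2t)$ is odd, so one choice of sign gives $x-y\equiv-3\pmod4$.

For the prime $3$ we need $\kappa\equiv0\pmod3$. If $3\mid t$, take $(x,y)=(1,2t-2)$. If $t\equiv1\pmod9$, take $(x,y)=(3,(2t-2)/3)$. If $t\equiv-1\pmod9$, take the negative of the matrix just found for $-t$; this is allowed because $\kappa(-I)\equiv0\pmod3$.

The statement on density now follows from \eqref{eq:salie}.
\end{proof}

\begin{proof}[Proof of Part 2]
Suppose that $t=u^2+1$ is a value, and let $\gamma$ be as in Lemma \ref{lem:dictionary}. We may take $\gamma$ to be a word, whose length is then odd. Both letters reduce to transpositions in $\SL_2(\Z/2\Z)\cong S_3$, so $\gamma\not\equiv I\pmod2$, and one of $b$ and $c$ is odd. Since $a-d$ is even, either $Q_\gamma(1,0)$ is odd and positive, or $Q_\gamma(x,1)$ is odd and positive for large $x$. After conjugating, we may therefore assume that $c$ is odd and positive.

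Now \eqref{eq:Psi} gives $12c\,s(d,c)=2t$, and Dedekind's congruence \cite[p.~34]{RG} gives
\begin{equation}\label{eq:ded}
2t\equiv c+1-2\Big(\frac dc\Big)\pmod8 .
\end{equation}
From $d(2t-d)\equiv1\pmod c$ we get $(d-1)^2\equiv2u^2d\pmod c$. Let $p$ be a prime dividing $c$. If $p\nmid u$, this shows that $\big(\frac dp\big)=\big(\frac2p\big)$. If $p\mid u$, then $d\equiv1\pmod p$ and $p\equiv\pm1\pmod8$, so the same equality holds. Hence $\big(\frac dc\big)=\big(\frac2c\big)$, and the right side of \eqref{eq:ded} is $0$ or $6\pmod8$. But $2t=2u^2+2$ is $2$ or $4\pmod8$, a contradiction.

Finally, if $u$ is a prime congruent to $23\pmod{72}$, then $u\equiv-1\pmod8$ and $u^2+1\equiv-1\pmod9$. So $u^2+1$ is exceptional, and the lower bound for $E(X)$ follows.
\end{proof}

\end{document}
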